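\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Hol}{\mathop{\rm Hol}\nolimits}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Hh}{\mathcal H}
\newcommand{\pr}{\noindent{\bf Proof.}\quad}
\newcommand{\epr}{\ $\Box$\medskip}

\newtheorem{defin}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Backward invariant wedges and composition operators with
subnormal adjoint%
\thanks{{\it 2020 Mathematics Subject Classification:} 47B33, 47B20, 30D05}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all holomorphic self-mappings of the unit disk whose
composition operator on the Hardy space has a subnormal adjoint.
Cowen and Kriete did this in 1988 under a boundary regularity
hypothesis. We show that no regularity is needed, that
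$2$-hyponormality of the adjoint already forces the same conclusion,
and that hyponormality does not. We also classify the subnormal
adjoints on all standard weighted Bergman spaces.

The proofs linearize the mapping and split the reproducing kernel
into pieces which live on a backward invariant wedge.
\end{abstract}

Let $\Delta$ be the open unit disk and $\Pi$ the open right
half-plane. For $\varphi$ in the set $\Hol(\Delta)$ of holomorphic
self-mappings of $\Delta$, we denote the $n$-th iterate by
$\varphi_n$, and abbreviate $z_n=\varphi_n(z)$, $w_n=\varphi_n(w)$.
Put
\[
K(z,w)=\frac1{1-z\bar w}\,.
\]
For $\gamma>0$, let $\Hh_\gamma$ be the Hilbert space with
reproducing kernel $K^\gamma$, and let $k_w=K^\gamma(\cdot,w)$. Thus
$\Hh_1$ is the Hardy space $H^2$, $\Hh_2$ is the Bergman space, and
the values $\gamma>1$ give the standard weighted Bergman spaces. The
composition operator $C_\varphi f=f\circ\varphi$ is always bounded if
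$\gamma\ge1$. Whenever it is bounded,
$C_\varphi^*k_w=k_{\varphi(w)}$.

\begin{defin}
A bounded operator $T$ on a Hilbert space $\Hh$ is subnormal if it is
the restriction of a bounded normal operator $N$ to an invariant
subspace. It is $k$-hyponormal if the form
\begin{equation}\label{form}
[u,v]=\sum_{i,j=0}^k\langle T^iu_j,T^jv_i\rangle,
\qquad u,v\in\Hh^{k+1},
\end{equation}
is nonnegative. For $k=1$ this means that $T^*T\ge TT^*$, and $T$ is
then called hyponormal.
\end{defin}

A subnormal operator is $k$-hyponormal for every $k$, because
$[u,u]=\|\sum N^{*j}u_j\|^2$. The converse is the Bram--Halmos theorem
\cite{Br}.

The subject of this paper is a problem which goes back to Cowen and
Kriete \cite{CK}. {\bf Find all $\varphi\in\Hol(\Delta)$ for which
$C_\varphi^*$ is subnormal, assuming nothing about the boundary
behavior of $\varphi$.}

We recall some facts from iteration theory (see \cite{CM}). If
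$\varphi$ has no fixed point in $\Delta$, its iterates converge
locally uniformly to a point $\tau\in\partial\Delta$, the
Denjoy--Wolff point, where the angular derivative $s=\varphi'(\tau)$
belongs to $(0,1]$. Conjugating $\varphi$ by a rotation replaces
$C_\varphi$ by a unitarily equivalent operator, so one may take
$\tau=1$. Throughout,
\[
A=\frac1s\,,\qquad G(z)=\frac1{1-z}\,,\qquad \zeta(z)=G(z)-\frac12\,.
\]
The function $\zeta$ maps $\Delta$ conformally onto $\Pi$, and
\begin{equation}\label{KG}
K(z,w)=\frac{G(z)\overline{G(w)}}{G(z)+\overline{G(w)}-1}\,.
\end{equation}
Julia's lemma states that
\begin{equation}\label{julia}
\Re\zeta(\varphi(z))\ge A\Re\zeta(z).
\end{equation}
By a theorem of Cowen (\cite{C83}; \cite[Theorem 3.9]{CM}), the
spectral radius of $C_\varphi$ on $H^2$ is $A^{1/2}$. Hence
\begin{equation}\label{radius}
\limsup_{n\to\infty}K(z_n,z_n)^{1/n}\le A,\qquad z\in\Delta.
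\end{equation}

The linear fractional self-mappings with $\tau=1$ and $s<1$ are
\[
\varphi_{s,p}(z)=1-\frac{s(1-z)}{1-p(1-s)(1-z)}\,,
\qquad 0<s<1,\quad \Re p\le\frac12\,.
\]
We always write $q=1-2\Re p$. The coordinate $a=G(z)-p$ maps $\Delta$
onto $\{\Re a>q/2\}$ and turns $\varphi_{s,p}$ into $a\mapsto Aa$.

\begin{theorem}
Let $\varphi\in\Hol(\Delta)$. For the operator $C_\varphi^*$ on $H^2$,
each of the following conditions implies the other two.

(i) $C_\varphi^*$ is subnormal.

(ii) $C_\varphi^*$ is $2$-hyponormal.

(iii) Either $\varphi(z)=\lambda z$ with $|\lambda|\le1$, or $\varphi$
is conjugate by a rotation to $\varphi_{s,p}$ with $0<s<1$ and
$0\le p\le\frac12$.
\end{theorem}

The number $2$ in (ii) cannot be lowered.

\begin{theorem}
For every $s\in(0,1)$ there is $\varphi\in\Hol(\Delta)$ with
Denjoy--Wolff point $1$ and $\varphi'(1)=s$ which is not linear
fractional, but for which $C_\varphi^*$ is hyponormal on $H^2$. In
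particular, this operator is hyponormal and not subnormal.
\end{theorem}

On the other spaces, the answer depends on whether $\gamma$ is an
integer. Write $(\mu)_j=\mu(\mu+1)\cdots(\mu+j-1)$ and $(\mu)_0=1$.

\begin{defin}
If $\gamma\notin\N$, put $\Lambda_\gamma=\{0\}$. If $\gamma=m\in\N$,
let $\Lambda_m$ be the set of $p\in\C$ such that $\Re p\le\frac12$,
$p^m\ge0$, and the polynomials
\[
W_n(\xi)=\sum_{\substack{0\le j,l\le m\\ j+l\le n}}
\binom mj\binom ml\frac{p^j\bar p^{\,l}q^{n-j-l}}{(n-j-l)!}\,
(\mu)_{m-j}(\bar\mu)_{m-l},\qquad \mu=\frac{n-m}2+i\xi,
\]
are nonnegative on $\R$ for all $n\ge0$.
\end{defin}

\begin{theorem}
Let $\gamma>0$ and $\varphi\in\Hol(\Delta)$. Then $C_\varphi$ is
bounded on $\Hh_\gamma$ and has a subnormal adjoint if and only if
either $\varphi(z)=\lambda z$ with $|\lambda|\le1$, or $\varphi$ is
conjugate by a rotation to $\varphi_{s,p}$ with $0<s<1$ and
$p\in\Lambda_\gamma$.
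\end{theorem}

\begin{theorem}
Let $m\in\N$.

(i) $\Lambda_m$ is the union of $m$ compact segments of positive
length, which issue from $0$ in the directions of the $m$-th roots of
unity. One of them is $[0,\frac12]$.

(ii) $\Lambda_2=[-\frac16,\frac12]$.

(iii) There is $n_0(m)$ such that the conditions on $W_n$ with
$n>n_0(m)$ can be omitted from Definition 2.
\end{theorem}

\noindent{\bf Remark 1.} Cowen \cite{C84} proved subnormality on $H^2$
for $p=0$ and deduced the Kriete--Trutt theorem \cite{KT} that the
Ces\`aro operator is subnormal. The case $p=\frac12$ is due to
Nordgren, Rosenthal and Wintrobe \cite{NRW}. Cowen and Kriete
\cite{CK} proved (iii)$\Rightarrow$(i) of Theorem 1; their parameter
$r\in[0,1]$ is related to ours by $p=r/(1+r)$. They showed that a
subnormal, non-normal adjoint requires $\tau\in\partial\Delta$ and
$s<1$. They obtained (i)$\Rightarrow$(iii) under a regularity
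hypothesis, which holds, for instance, if $\varphi$ is holomorphic
near $\tau$.

Richman \cite{R1} treated the Bergman space, again under a regularity
hypothesis, and found the larger range $-\frac17\le r\le1$, which is
the interval of Theorem 4(ii). In \cite{R2} he showed that non-real
parameters occur in the weighted case. So for linear fractional
symbols, Theorems 3 and 4 overlap with his work. Hyponormal adjoints
are studied in \cite{CK} and \cite{De}.

To our knowledge, the removal of the regularity hypothesis is new for
every $\gamma$, as are the implication (ii)$\Rightarrow$(iii) of
Theorem 1 and Theorem 2. The known sufficient conditions are reproved
below, since this takes only a few lines.

\medskip

\noindent{\bf Example 1.} The mapping $\varphi_{s,0}(z)=sz+1-s$ gives
a subnormal adjoint on every $\Hh_\gamma$. The hyperbolic automorphism
$\varphi_{s,1/2}$ does so exactly when $\gamma$ is an integer. For
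$p<0$, the adjoint can be subnormal only if $\gamma$ is an even
integer.

\medskip

\noindent{\bf Example 2.} Fix $0<s<1$, $0<p<\frac12$ and $c>0$. The
Joukowski function
\[
J(a)=a+p-\frac ca
\]
maps $\{a\in\Pi:|a|^2>c\}$ conformally onto the half-plane $p+\Pi$.
Hence it maps
\[
\Omega=\left\{a\in\Pi:\ \left(1-c|a|^{-2}\right)\Re a>q/2\right\}
\]
conformally onto $G(\Delta)$. Clearly $A\Omega\subset\Omega$. With
$h=J^{-1}\circ G$, put $\varphi=h^{-1}(Ah)$. In the coordinate $G$
this is the mapping $J(a)\mapsto J(Aa)$, so $\tau=1$ and
$\varphi'(1)=s$. It is not linear fractional, because $J(Aa)-AJ(a)$ is
not constant. We shall prove that $C_\varphi^*$ is hyponormal on $H^2$
for small $c$.

\medskip

Our method has a parallel in that of Elin, Shoikhet and Zalcman
\cite{ESZ}. They linearize a semiflow, identify the domains on which
it can be run backwards with wedges in the linear model, and relate
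the opening of a wedge to a multiplier. We work with kernels rather than
domains. In place of subdomains on which $\varphi$ is
invertible, we look for summands of $K^\gamma$ on which it acts
invertibly. These live on the wedge $\Pi$, and together they produce
the normal extension (Lemma 1). The opening of the wedge restricts
their multipliers (Lemmas 3 and 4), and this restriction takes the
place of boundary regularity. The use of the linear model and of
moment sequences in the subnormality problem originates in \cite{CK},
and products of positive kernels were used for it in \cite{C92}.

We call a kernel $L$ positive, and write $L\succeq0$, if it is
positive semidefinite. Its Hilbert space is denoted by $\Hh(L)$. For
$a,b\in\Pi$ we abbreviate
\[
y=a+\bar b,\qquad Z=\frac1{y-q}\,.
\]

\begin{defin}
A kernel $E$ on $\Pi$ is homogeneous of degree $\delta\in\R$ if
$E(ta,tb)=t^\delta E(a,b)$ for all $t>0$. A kernel on a set
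$Y\subset\Pi$ is a {\bf wedge kernel} if it is the sum, convergent on
$Y\times Y$, of a series of positive homogeneous kernels on $\Pi$
whose degrees are bounded above.
\end{defin}

Such a series converges absolutely by the Cauchy--Schwarz inequality.
So, by the Schur product theorem, sums and products of wedge kernels
are wedge kernels. The kernels $a^\alpha\bar b^\alpha$
($\alpha\in\R$) and $y^{-\alpha}$ ($\alpha\ge0$) are positive and
homogeneous. Therefore $Z=\sum_{k\ge0}q^ky^{-k-1}$ and $yZ=1+qZ$ are
wedge kernels on $\{\Re a>q/2\}$.

\begin{lemma}
Let $F$ be a bijection of a set $X$, and let $F(Y)\subset Y\subset X$.
Let $E_n$ be positive kernels on $X$ with $E_n(Fa,Fb)=t_nE_n(a,b)$,
where $0<t_n\le C$. If $L=\sum E_n$ converges on $Y\times Y$, then
$f\mapsto f\circ F$ is bounded on $\Hh(L)$ and has a subnormal
adjoint.

In particular, this holds for $F(a)=Aa$ and every wedge kernel on a
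set $Y$ with $AY\subset Y$.
\end{lemma}

\pr Since $F$ is onto, $E_n(\cdot,b)\mapsto E_n(\cdot,Fb)$ defines an
operator $N_n$ on $\Hh(E_n)$ which is $\sqrt{t_n}$ times a unitary. So
$N=\bigoplus N_n$ is bounded and normal. The correspondence
$L(\cdot,b)\mapsto(E_n(\cdot,b))_n$, $b\in Y$, identifies $\Hh(L)$
isometrically with an invariant subspace of $N$. The restriction of
$N$ sends $L(\cdot,b)$ to $L(\cdot,Fb)$, so it is the adjoint of
$f\mapsto f\circ F$. \epr

In the opposite direction, hyponormality yields a linearization with a
small error term.

\begin{lemma}[cf. \cite{CK}]
Let $T=C_\varphi^*$ be bounded and hyponormal on $\Hh_\gamma$. If
$\varphi(0)=0$, then $\varphi(z)=\lambda z$. Otherwise $\varphi$ has
no fixed point in $\Delta$, $s<1$, and $\|T\|^2\le A^\gamma$. In this
case, with $\tau=1$, the limit $h=\lim s^nG\circ\varphi_n$ exists
locally uniformly,
\[
h\circ\varphi=Ah,\qquad \Re h\ge\Re\zeta>0,
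\]
and for all $z,w\in\Delta$
\begin{equation}\label{first}
s^nK(z_n,w_n)=\frac{h(z)\overline{h(w)}}{h(z)+\overline{h(w)}}
+O(ns^n).
\end{equation}
\end{lemma}

\pr Let $\varphi(0)=0$ and $\lambda=\varphi'(0)$. The function
$f(z)=z$ satisfies $Tf=\bar\lambda f$. Since $T-\bar\lambda$ is
hyponormal, $T^*f=\lambda f$, that is, $\varphi(z)=\lambda z$.

Let $\varphi(0)\ne0$. For every vector $u$ we have
$\|Tu\|^2\le\|T^*Tu\|\,\|u\|\le\|T^2u\|\,\|u\|$. Hence
\begin{equation}\label{para}
\|Tu\|^n\le\|T^nu\|\qquad\mbox{if }\|u\|=1.
\end{equation}
Taking $u=k_0$, we see that $K(\varphi_n(0),\varphi_n(0))$ grows
exponentially. So $\varphi$ has no fixed point in $\Delta$, and $A>1$
by (\ref{radius}). Applying (\ref{para}) and (\ref{radius}) to finite
combinations of the functions $k_z$ gives $\|T\|^2\le A^\gamma$. In
particular,
\begin{equation}\label{mono}
s^nK(z_n,z_n)\le K(z,z).
\end{equation}

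By (\ref{KG}), $\Re\zeta(z)\le2K(z,z)$. So the harmonic functions
$s^n\Re\zeta\circ\varphi_n$, which increase by (\ref{julia}), are
locally bounded. They converge locally uniformly to $\Re h$ for some
holomorphic $h$, and $\Re h\ge\Re\zeta$. The function
$h\circ\varphi-Ah$ is an imaginary constant, which we make zero by
adding an imaginary constant to $h$. There are real $c_n$ such that
$s^nG\circ\varphi_n=h+ic_n+o(1)$ locally uniformly. Composing with
$\varphi$ gives $c_{n+1}=sc_n+o(1)$, whence $c_n\to0$.

Letting $n\to\infty$ in (\ref{mono}), we obtain
\[
\Re h\le\frac{|h|^2}{\Re h}\le2K(z,z)=\frac{|\zeta+\frac12|^2}{\Re\zeta}\,.
\]
Regard $g=h-\zeta$ as a function of $\zeta\in\Pi$. Then $\Re g\ge0$,
and the last inequality gives $\Re g(t)\le1+1/(4t)$ for $t>0$. By
Harnack's inequality, $\Re g$ is bounded in each truncated wedge
$\{|\zeta|\ge2,\ |\arg\zeta|\le\theta\}$, $\theta<\pi/2$. The
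Schwarz--Pick inequality $|g'|\le\Re g/\Re\zeta$ then shows that
$g=O(\log|\zeta|)$ there. As $s^n\zeta(z_n)\to h(z)\in\Pi$, every
orbit eventually stays in such a wedge. Thus
\[
G(z_n)=h(z_n)+O(n)=A^nh(z)+O(n),
\]
and (\ref{first}) follows from (\ref{KG}). \epr

In Lemmas 3 and 4, $\varphi$ is as in the second case of Lemma 2, with
$\tau=1$. For $\kappa>1$, the function $\Re a^{-\kappa}$ is positive
on no wedge of opening greater than $\pi/\kappa$, and so not on all of
$\Pi$. The next lemma is a form of this observation which allows an
error term.

\begin{lemma}
Let $e$ be harmonic in $\Delta\setminus\{0\}$, and let $\kappa>2$.
Suppose that $e(z_n)=o(s^{2n})$ for every $z$, and that on each
compact subset of $\Delta$ we have $e\circ\varphi_n\ge-Cs^{\kappa n}$
for some $C>0$ and all large $n$. Then $e(z_n)=O(s^{\kappa n})$ for
every $z$.
\end{lemma}

\pr Fix $z$. By (\ref{mono}), there is $M\in\N$ such that
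\[
\frac{1+|z|}{1-|z|}\cdot\frac{1+|z_M|}{1-|z_M|}
\le16K(z,z)^2A^M<A^{2M}.
\]
By Harnack's inequality, there is $r<1$ such that
$u(z)\le A^{2M}u(z_M)$ for all nonnegative harmonic functions $u$ on
$r\Delta$. For large $n$, $\varphi_n$ has no zeros in $r\Delta$, and we
may take $u=e\circ\varphi_n+Cs^{\kappa n}$. For
$\varepsilon_n=A^{2n}e(z_n)$ this gives
\[
\varepsilon_n\le\varepsilon_{n+M}+CA^{2M}s^{(\kappa-2)n}.
\]
Since $\varepsilon_n\to0$, iteration yields
$\varepsilon_n\le C's^{(\kappa-2)n}$. The lower bound is part of the
hypothesis. \epr

\begin{lemma}
Suppose that $C_\varphi^*$ has a normal extension $N$. Let $Q_j$ be
the orthogonal projection onto $\ker(N^*N-s^{j-\gamma})$, and put
$E_j(z,w)=\langle Q_jk_w,k_z\rangle$. Then
\begin{equation}\label{series}
x^\gamma K^\gamma(z_n,w_n)=\sum_{j=0}^\infty E_j(z,w)x^j,
\qquad x=s^n,\quad n\ge1.
\end{equation}
\end{lemma}

\pr Let $\nu_z$ be the spectral measure of $s^\gamma N^*N$ associated
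with the vector $k_z$. Then
\[
F_n(z):=x^\gamma K^\gamma(z_n,z_n)=\int t^n\,d\nu_z(t).
\]
By the spectral theorem, it suffices to show that every $\nu_z$ is
carried by $\{0\}\cup\{1,s,s^2,\dots\}$. By (\ref{first}), $\nu_z$ is
carried by $[0,s]\cup\{1\}$, and $E_0(z,z)=\nu_z(\{1\})>0$.

Suppose, for some $k\ge1$, that every $\nu_z$ is carried by
$[0,s^k)\cup\{s^k,\dots,s,1\}$. Then
\[
F_n(z)=\sum_{j=0}^kE_j(z,z)x^j+R_n(z),\qquad
R_n(z)=\int_{[0,s^k)}t^n\,d\nu_z(t)\ge0.
\]
The continuous functions $R_n/x^k$ decrease to zero, so by Dini's
theorem $R_n=o(x^k)$ locally uniformly. Now
\[
-\log|z_n|^2=-\log\left(1-xF_n(z)^{-1/\gamma}\right).
\]
Remove $R_n$ from the right-hand side by the mean value theorem, and
expand what remains in powers of $x$. This gives, locally uniformly,
\begin{equation}\label{taylor}
-\log|z_n|^2=\sum_{j=1}^{k+1}v_j(z)x^j
-xR_n(z)\bigl(B(z)+o(1)\bigr)+O(x^{k+2}),
\end{equation}
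where the $v_j$ and $B(z)=\gamma^{-1}E_0(z,z)^{-1-1/\gamma}>0$ are
continuous.

The last two terms of (\ref{taylor}) are $o(x^{k+1})$. On any disk
$r\Delta$ with $r<1$, the left-hand side is harmonic for large $n$.
Hence $v_1,\dots,v_{k+1}$ are, in turn, locally uniform limits of
harmonic functions, and so are harmonic. Since
$\varphi_{n+1}=\varphi_n\circ\varphi$, uniqueness of the coefficients
gives $v_j\circ\varphi=s^jv_j$. Consequently
$e(z)=\log|z|^2+\sum_{j=1}^{k+1}v_j(z)$ satisfies
\[
e(z_n)=xR_n(z)\bigl(B(z)+o(1)\bigr)+O(x^{k+2}).
\]
Since $0\le R_n=o(x)$, Lemma 3 applies with $\kappa=k+2$. It gives
$R_n(z)=O(s^{(k+1)n})$, so $\nu_z$ has no mass in $(s^{k+1},s^k)$.
The lemma follows by induction. \epr

It remains to examine the kernels of the mappings $\varphi_{s,p}$. For
$m\in\N$, define $H_n$ by
\begin{equation}\label{Hn}
\left(\frac{(a+px)(\bar b+\bar px)}{y-qx}\right)^m
=\sum_{n=0}^\infty H_n(a,b)x^n.
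\end{equation}
The kernel $H_n$ is homogeneous of degree $m-n$ on $\Pi$. If
$a=G(z)-p$ and $b=G(w)-p$, the series converges at $x=1$ to
$K^m(z,w)$.

We use the classical Mellin--Barnes formula in the following form. If
$\alpha,\beta,\sigma$ are real, $\sigma+\alpha>0$, $\sigma+\beta>0$
and $\mu=\sigma+i\xi$, then for $a,b\in\Pi$
\begin{equation}\label{MB}
\frac{a^\alpha\bar b^\beta}{y^{2\sigma+\alpha+\beta}}
=\frac1{2\pi\Gamma(2\sigma+\alpha+\beta)}\int_\R
\Gamma(\mu+\alpha)\Gamma(\bar\mu+\beta)\,
a^{-\mu}\,\overline{b^{-\mu}}\,d\xi .
\end{equation}

\begin{lemma}
(i) For $k\ge1$,
\[
\frac{k}{a\bar b\,y^k}\preceq\frac{4(k+1)}{y^{k+2}}\,.
\]

(ii) Let $\Re p\le\frac12$ and $p^m\ge0$. Then $H_n\succeq0$ on $\Pi$
if and only if $W_n\ge0$ on $\R$.
\end{lemma}

\pr (i) Apply (\ref{MB}) to both kernels with $\sigma=1+k/2$. The
density of their difference is
$(4|\mu-1|^2-k^2)|\Gamma(\mu-1)|^2/(2\pi k!)\ge0$.

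(ii) With $k=n-j-l$ and the same range of summation as in $W_n$,
\[
H_n=\sum_{j,l}\binom mj\binom ml p^j\bar p^{\,l}\,
\frac{(m)_k\,q^k}{k!}\cdot\frac{a^{m-j}\bar b^{m-l}}{y^{m+k}}\,.
\]
Formula (\ref{MB}) with $\sigma=(n-m)/2$ applies to every term, except
when $n=m$ and $(j,l)$ is $(m,0)$ or $(0,m)$. These two terms add up to
\[
p^m\,\frac{a^m+\bar b^m}{y^m}
=p^m-p^m\sum_{j=1}^{m-1}\binom mj\frac{a^j\bar b^{m-j}}{y^m}\,.
\]
Apply (\ref{MB}) to the last sum, and use Vandermonde's identity
$\sum_{j=0}^m\binom mj(\mu)_j(\bar\mu)_{m-j}=(\mu+\bar\mu)_m=0$. In
all cases we arrive at
\[
H_n(a,b)=\delta_{nm}\,p^m+\frac1{2\pi\Gamma(m)}\int_\R
|\Gamma(\mu)|^2W_n(\xi)\,a^{-\mu}\,\overline{b^{-\mu}}\,d\xi,
\]
where $\delta_{nm}$ is Kronecker's symbol and the integral converges
absolutely. So $W_n\ge0$ implies $H_n\succeq0$. Conversely, if
$H_n\succeq0$, then by homogeneity $t\mapsto H_n(e^{t/2},e^{-t/2})$ is
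a positive definite function on $\R$. The last formula expresses it as
the Fourier transform of a finite measure, which must be positive by
Bochner's theorem. \epr

We turn to the proofs of the theorems. For $\varphi(z)=\lambda z$, the
operator $C_\varphi$ is diagonal, hence normal, on each $\Hh_\gamma$.
So in proving necessity we assume that $\varphi$ is as in the second
case of Lemma 2, with $\tau=1$, and put
\[
\beta=G-h.
\]
Note that $\Re\beta\le\frac12$. If $\beta$ is a constant $p$, the
equation $h\circ\varphi=Ah$ says that $\varphi=\varphi_{s,p}$.

\medskip

\noindent{\bf Proof of Theorem 1.} The implication
(i)$\Rightarrow$(ii) holds for every operator.

{\bf Step 1 ((iii)$\Rightarrow$(i)).} Let $0\le p\le\frac12$. In the
coordinate $a=G(z)-p$, the kernel $K$ becomes
\begin{equation}\label{L0}
L_0=(a+p)(\bar b+p)Z
=p+\frac{a\bar b}y+p(p+q)Z+q\,\frac{a\bar b}y\,Z .
\end{equation}
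This is a wedge kernel, and Lemma 1 applies.

{\bf Step 2 ((ii) implies $\beta\circ\varphi=\beta$).} Write
$(X-1)(X-A)=c_0+c_1X+c_2X^2$. Fix $z$, put $d_n=K(z_n,z_n)$, and let
$S$ be the shift $(Sd)_n=d_{n+1}$. For the triple
$u^{(n)}=(c_jk_{z_{n+j}})_{j=0}^2$, the form (\ref{form}) gives
\[
0\le[u^{(n)},u^{(n)}]=\sum_{i,j}c_ic_jd_{n+i+j}
=\left((S-1)^2(S-A)^2d\right)_n .
\]
Thus the sequence $(S-A)^2d$ is convex. It is $O(n)$ by (\ref{first}).
So its first differences increase to a finite limit, and
$[u^{(n)},u^{(n)}]\to0$.

Let $v=(k_w,0,0)$. By the Cauchy--Schwarz inequality,
$[u^{(n)},v]\to0$. On the other hand, $z_n\to1$, so
\[
[u^{(n)},v]=\sum_jc_jK(w_j,z_{n+j})\longrightarrow\sum_jc_jG(w_j).
\]
Hence $\sum c_jG(w_j)=0$ for every $w\in\Delta$. It follows that
$G(w_n)$, $n\ge0$, is a linear combination of the sequences $A^n$ and
$1$. The coefficient of $A^n$ is $h(w)$, so
$G(w_n)=A^nh(w)+\beta(w)$ for all $n$.

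{\bf Step 3 ((ii)$\Rightarrow$(iii)).} Fix $z$, and put $a=h(z)$,
$p=\beta(z)$. By Step 2 and (\ref{Hn}) with $m=1$,
\[
K(z_{n+i},z_{n+j})=A^nH_0(A^ia,A^ja)+H_1(A^ia,A^ja)+o(1),
\]
where
\[
H_1(a,b)=\frac{p\bar b+\bar pa}y+q\,\frac{a\bar b}{y^2}\,.
\]
Since $\|C_\varphi^*\|^2\le A$, the matrix with entries
$AK(z_{n+i},z_{n+j})-K(z_{n+1+i},z_{n+1+j})$ is positive. As
$n\to\infty$, these entries tend to $(A-1)H_1(a,A^{j-i}a)$. By
Herglotz's theorem, there is a positive measure $\nu$ on
$\partial\Delta$ with $H_1(a,A^la)=\int\lambda^l\,d\nu(\lambda)$.

The left-hand side tends to $p$ as $l\to+\infty$, while the Ces\`aro
means of the right-hand side tend to $\nu(\{1\})$. So $\beta(z)\ge0$
for every $z$. Being holomorphic, $\beta$ is a constant in
$[0,\frac12]$. \epr

\noindent{\bf Proof of Theorem 2.} For a kernel $L$ on a set $Y$ with
$AY\subset Y$, define a kernel on $\{0,1\}\times Y$ by
\[
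\widehat L\bigl((i,a),(j,b)\bigr)=L(A^ja,A^ib).
\]
This operation respects sums and products. Suppose that $L\succeq0$
and that composition with $a\mapsto Aa$ is bounded on $\Hh(L)$.
Testing (\ref{form}) on combinations of kernel functions shows that
the adjoint is hyponormal if and only if $\widehat L\succeq0$. In
particular, by Lemma 1, $\widehat L\succeq0$ for every wedge kernel.

{\bf Step 1 (reduction).} Take $\varphi$ from Example 2. In the
coordinate $a=h(z)\in\Omega$, the kernel $K$ becomes
\[
L=\frac{L_1}{1-V}\,,\qquad L_1=J(a)\overline{J(b)}\,Z,\qquad
V=\frac{c\,yZ}{a\bar b}\,.
\]
Here $V$ is a wedge kernel with negative degrees, and $V(a,a)<1$ on
$\Omega$. So $(1-V)^{-1}=\sum V^k$ is a wedge kernel, and it suffices
to prove that $\widehat L_1\succeq0$. Multiplying out, we find
\[
L_1=L_0+2cZ+\frac{c^2Z}{a\bar b}-cD,\qquad
D=\frac1a+\frac1{\bar b}+\frac{p+q}{a\bar b}+q(p+q)\frac Z{a\bar b}\,,
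\]
with $L_0$ as in (\ref{L0}). Neither $L_0$ nor $D$ depends on $c$. If
we show that
\begin{equation}\label{dom}
\widehat D\preceq C\widehat L_0\quad\mbox{on }
\{0,1\}\times\{\Re a>q/2\},
\end{equation}
the theorem follows by taking $0<c\le1/C$.

By Lemma 5(i), $8q^{-2}Z-Z/(a\bar b)$ is a wedge kernel. In view of
(\ref{L0}), this takes care of the last term of $D$. The other terms
contribute
\[
\frac{s^j}a+\frac{s^i}{\bar b}+(p+q)\frac{s^{i+j}}{a\bar b}
\ \preceq\ s^{i+j}+\frac1{a\bar b}+(p+q)\frac{s^{i+j}}{a\bar b}
\]
to $\widehat D$. The rank one kernel formed from a function in
$\Hh(\widehat L_0)$ is dominated by a multiple of $\widehat L_0$. So
(\ref{dom}) holds provided $\Hh(\widehat L_0)$ contains all functions
\begin{equation}\label{target}
(i,a)\mapsto\alpha_i+\frac{\alpha_i'}{s^ia}\,,\qquad
\alpha_i,\alpha_i'\in\C.
\end{equation}

{\bf Step 2 (three families in $\Hh(\widehat L_0)$).} The first three
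terms of (\ref{L0}) show that this space contains:

(a) the constants;

(b) the functions $aF(s^ia)$, where $F\in H^2(\Pi)$;

(c) the functions $s^i\int_0^\infty e^{-ts^ia}f_i(t)\,dt$, where
$f_0,f_1$ are bounded and smooth on $[0,\infty)$ and $f_0(0)=f_1(0)$.

\noindent Here (a) holds since $p>0$, and (b) holds since $a\bar b/y$
is transformed into $a\bar b/(s^ia+s^j\bar b)$. For (c), note that
\[
\widehat Z=\int_0^\infty s^ie^{-ts^ia}\,M_{ij}(t)\,s^je^{-ts^j\bar b}\,dt,
\qquad M_{ij}(t)=\exp\left(qts^{i+j}\right).
\]
The matrix $M(t)$ is positive definite for $t>0$, with determinant
$e^{qt(1+s^2)}-e^{2qts}$. By the Cauchy--Schwarz inequality, the
function in (c) belongs to $\Hh(\widehat Z)$ if
$\int_0^\infty\langle M^{-1}f,f\rangle\,dt<\infty$, where
$f=(f_0,f_1)$.

Now $\|M^{-1}\|\le\mathop{\rm tr}M/\det M$, which is $O(e^{-qts^2})$
at infinity and $O(1/t)$ at zero. Moreover, for ${\bf1}=(1,1)$ the
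exponential series gives $M\ge{\bf1}{\bf1}^*$, so
$\langle M^{-1}{\bf1},{\bf1}\rangle\le1$. Since
$f(t)=f_0(0){\bf1}+O(t)$ near zero, the integral converges.

{\bf Step 3 (decomposition of (\ref{target})).} Solve the two
nonsingular systems
\[
A^ir_0+\rho_0=\alpha_i,\qquad A^ir_1+s^i\rho_1=\alpha_i'
\qquad(i=0,1).
\]
Choose a linear combination $F(v)$ of $(v+1)^{-1}$ and $(v+1)^{-2}$
such that $vF(v)=r_0+r_1/v+O(v^{-2})$ at infinity. Define $R_i$ by
\[
\alpha_i+\frac{\alpha_i'}v=\rho_0+A^ivF(v)+s^iR_i(v).
\]
Then $R_i(v)=\rho_1/v+O(v^{-2})$, and $R_i$ is a linear combination of
$v^{-1}$, $(v+1)^{-1}$ and $(v+1)^{-2}$. Hence it is the Laplace
transform of a bounded smooth function $f_i$ with $f_i(0)=\rho_1$.
Setting $v=s^ia$, we obtain (\ref{target}) as a sum of functions of
types (a), (b) and (c). \epr

\noindent{\bf Proof of Theorem 3.} For $p=0$, the coordinate $a=G(z)$
gives
\[
K^\gamma=\sum_{k\ge0}\frac{(\gamma)_k}{k!}\,
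\frac{a^\gamma\bar b^\gamma}{y^{\gamma+k}}\,,
\]
which is a wedge kernel. For $p\in\Lambda_m$, the kernel
$K^m=\sum H_n$ is a wedge kernel by Lemma 5(ii). So sufficiency
follows from Lemma 1.

Conversely, let $C_\varphi^*$ be subnormal. We use the notation of
Lemma 4. In Steps 1 and 2, the point $z\in\Delta$ is fixed.

{\bf Step 1 (the orbit is a holomorphic function of $s^n$).} The
series (\ref{series}) converges for $|x|<1$. The limit in
(\ref{first}) lies in $\Pi$, where the $\gamma$-th power is locally
invertible. So for each $w$ and all large $n$, $s^nK(z_n,w_n)$ is the
value at $s^n$ of a function holomorphic and nonzero near $0$.
Therefore $z_n\bar w_n=1-1/K(z_n,w_n)$ is the value at $s^n$ of a
function holomorphic near $0$ and equal to $1$ at $0$.

Take $w=z$ and $w=z_1$, conjugate and divide. This gives
$z_{n+1}/z_n=\rho(s^n)$ for large $n$, where $\rho$ is holomorphic
near $0$ and $\rho(0)=1$. Since $z_n\to1$, we get $z_n=f(s^n)$, where
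$f(x)=\prod_{i\ge0}\rho(s^ix)^{-1}$ is holomorphic near $0$. Put
$U(x)=x/(1-f(x))$. Then
\begin{equation}\label{U}
s^nG(z_n)=U(s^n)\qquad\mbox{for large }n.
\end{equation}
By Lemma 2, $U$ is holomorphic at $0$ and $U(0)=h(z)\in\Pi$.

{\bf Step 2 ($U$ is affine).} Let $U^*(x)=\overline{U(\bar x)}$. With
principal branches, the function
\[
\Theta(x,t)=U(x)^\gamma\left(1+t\,\frac{U(x)-x}{U^*(xt)}\right)^{-\gamma}
=\sum_{j\ge0}\theta_j(t)x^j
\]
is holomorphic near $(0,0)$. By (\ref{KG}) and (\ref{U}),
$\Theta(s^n,s^l)=s^{n\gamma}K^\gamma(z_n,z_{n+l})$ for large $n$ and
$l$. Comparison with (\ref{series}) gives, for large $l$ and all $j$,
\begin{equation}\label{theta}
\theta_j(s^l)=E_j(z,z_l)=\langle N^lQ_jk_z,Q_jk_z\rangle .
\end{equation}
On the range of $Q_j$, the operator $N$ is $s^{(j-\gamma)/2}$ times a
unitary. Hence $|\theta_j(t)|\le\|k_z\|^2t^{(j-\gamma)/2}$ for
$t=s^l$. It follows that $\theta_j(0)=0$ for $j>\gamma$, and that
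$\theta_j'(0)=0$ for $j>\gamma+2$.

The first conclusion says that $P=U^\gamma$ is a polynomial of degree
at most $\gamma$. The second says that $P(x)(U(x)-x)$ is a polynomial,
so $U$ is rational. The residues in the identity $\gamma U'/U=P'/P$
show that $U$ has no finite poles and that
$\gamma\deg U=\deg P\le\gamma$. Thus
\[
U(x)=h(z)+p_zx,
\]
and $p_z=0$ unless $\gamma$ is an integer.

If $\gamma=m\in\N$, then $p_z^m=\theta_m(0)$ is the limit of
(\ref{theta}) for $j=m$. As $N$ is unitary on the range of $Q_m$, the
mean ergodic theorem identifies this limit with the squared norm of
the projection of $Q_mk_z$ onto $\ker(N-1)$. So $p_z^m\ge0$.

{\bf Step 3 (conclusion).} Let $\Sigma=\{p:p^m\ge0\}$ if
$\gamma=m\in\N$, and $\Sigma=\{0\}$ otherwise. By (\ref{U}),
$\beta(z_n)=p_z\in\Sigma$ for all large $n$. So the closed sets
$(\beta\circ\varphi_n)^{-1}(\Sigma)$ cover $\Delta$, and by Baire's
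theorem one of them has an interior point. Since $\Sigma$ has none,
the corresponding function $\beta\circ\varphi_n$ is constant. The
mapping $\varphi_n$ is open, so $\beta$ is a constant $p\in\Sigma$.
Hence $\varphi=\varphi_{s,p}$.

If $\gamma=m\in\N$, then (\ref{series}) and (\ref{Hn}) show that
$H_j(h(z),h(w))=E_j(z,w)$. So each $H_j$ is positive on
$\{\Re a>q/2\}$, and by homogeneity on $\Pi$. Lemma 5(ii) now gives
$p\in\Lambda_m$. \epr

\noindent{\bf Proof of Theorem 4.} The set $\Lambda_m$ is closed. It
contains $[0,\frac12]$ by Lemma 1 and Theorem 3, since powers of
(\ref{L0}) are wedge kernels. This settles the case $m=1$, so let
$m\ge2$.

(i) Regard $p$ and $q$ in (\ref{Hn}) as independent for a moment.
Positivity of all the $H_n$ is preserved if $(p,q)$ is replaced by
$(tp,tq)$, $t>0$. It is also preserved if $q$ is increased by
$\delta>0$, for this multiplies (\ref{Hn}) by
$(1-\delta x/(y-qx))^{-m}$, whose Taylor coefficients are positive
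kernels. Since $1-2\Re(tp)\ge tq$ for $0<t\le1$, the set $\Lambda_m$
is starlike with respect to $0$.

Next, with $\omega=\frac{m-1}2+i\xi$,
\[
W_1=|(\mu)_{m-1}|^2\left(q|\omega|^2+2m\Re(p\bar\omega)\right).
\]
Minimizing the last factor over $\xi$, we see that $W_1\ge0$ implies
\begin{equation}\label{ellipse}
m|p|-\Re p\le\frac{m-1}2\,.
\end{equation}
So $\Lambda_m$ is bounded.

It remains to show that $\Lambda_m$ contains all small $p$ with
$p^m\ge0$. For $q>0$ and $\xi\ne0$, put $\eta=p/q$ and write
\begin{equation}\label{ratio}
\frac{n!\,W_n}{q^n|(\mu)_m|^2}
=\sum_{j,l}\binom mj\binom ml\eta^j\bar\eta^{\,l}\,
\frac{n(n-1)\cdots(n-j-l+1)}{(\mu+m-j)_j\,(\bar\mu+m-l)_l}\,.
\end{equation}
If $n\ne m$, each linear factor in the last denominator has real part
at least $|n-m|/2\ge n/(2m+2)$. If $n=m$ and $j,l<m$, each has real
part at least $1$. In both cases the last fraction has modulus at most
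$(2m+2)^{j+l}$. The two remaining terms for $n=m$ add up to
$2\,m!\,\eta^m\Re\bigl(1/(i\xi)_m\bigr)$, and this real part is
bounded on $\R\setminus\{0\}$. So (\ref{ratio}) equals $1+O(|\eta|)$
as $\eta\to0$, uniformly in $n$ and $\xi$. This proves (i).

(ii) By (\ref{ellipse}), $\Lambda_2\subset[-\frac16,\frac12]$. For
$p=-\frac16$ we have $2p=-q/4$. With $B=a\bar b+p^2$,
\[
K^2=(B+py)^2Z^2=p^2(yZ)^2+p^2BZ^2
+B\sum_{k\ge0}q^k\left(\frac{(k+1)a\bar b}{y^{k+2}}-\frac k{4y^k}\right).
\]
This is a wedge kernel by Lemma 5(i). So $-\frac16\in\Lambda_2$, and
(ii) follows from (i).

(iii) Only the directions other than the positive one need attention.
On them, $W_1\ge0$ confines $p$ by (\ref{ellipse}) to a compact set on
which $q>0$. Uniformly on this set and in $\xi$, the expression
(\ref{ratio}) equals
\[
\left|\frac{\mu/n+\eta}{\mu/n}\right|^{2m}+O\left(\frac1n\right),
\qquad n\to\infty.
\]
Here $\eta$ is bounded and $\Re(\mu/n+\eta)=\frac1{2q}-\frac m{2n}$.
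So the first term is bounded away from zero for large $n$, and
$W_n\ge0$ holds automatically for $n>n_0(m)$. \epr

\noindent{\bf Remark 2.} For $m\ge3$, Theorem 4 determines the lengths
of the segments by finitely many polynomial inequalities, but we have
no closed formula for them. We have not described all hyponormal
adjoints. Nor do we treat subnormality of $C_\varphi$ itself, which
forces $\varphi(0)=0$ and is a different problem.

\medskip

\noindent{\bf Appendix.} We show that in several variables a subnormal
adjoint does not force the symbol to be linear fractional. Let
$d\ge2$, and write the points of the unit ball of $\C^d$ as $(z,w)$,
where $z\in\C$ and $w\in\C^{d-1}$. For $0<s<1$, put
\[
\varphi(z,w)=\left(1-s+sz,\ \sqrt s\ \frac{1+s-sz}{2-z}\,w\right).
\]
Since $|1-s+sz|^2\le1-s+s|z|^2$ and $|1+s-sz|\le|2-z|$, this is a
self-mapping of the ball. It is not linear fractional: a common
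denominator would be a multiple of $2-z$, and the first numerator
would then be quadratic.

\begin{lemma}
For every $\gamma>0$, $C_\varphi$ is bounded and has a subnormal
adjoint on the space with kernel
$(1-z\bar z'-\langle w,w'\rangle)^{-\gamma}$. This includes the
Drury--Arveson, Hardy and Bergman spaces of the ball.
\end{lemma}

\pr In the coordinates $a=G(z)$, $u=w/(2-z)$, the mapping $\varphi$ is
a restriction of the bijection $F(a,u)=(Aa,\sqrt s\,u)$ of
$\Pi\times\C^{d-1}$. If $(b,u')$ are the coordinates of $(z',w')$, the
kernel equals
\[
K^\gamma(z,z')\sum_{k\ge0}\frac{(\gamma)_k}{k!}\,\langle u,u'\rangle^k
\left(1+\frac{a\bar b+2}{y-1}\right)^k .
\]
So it is a sum of kernels $\langle u,u'\rangle^kE(a,b)$, where $E$ is
positive on $\Pi$ and homogeneous of degree $\delta\le\gamma+k$. The
mapping $F$ multiplies such a kernel by $s^kA^\delta\le A^\gamma$, and
Lemma 1 applies. \epr

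\begin{thebibliography}{99}

\bibitem{Br} J. Bram, Subnormal operators, {\it Duke Math. J.}
{\bf 22} (1955), 75--94.

\bibitem{C83} C. C. Cowen, Composition operators on $H^2$,
{\it J. Operator Theory} {\bf 9} (1983), 77--106.

\bibitem{C84} C. C. Cowen, Subnormality of the Ces\`aro operator and a
semigroup of composition operators, {\it Indiana Univ. Math. J.}
{\bf 33} (1984), 305--318.

\bibitem{C92} C. C. Cowen, Transferring subnormality of adjoint
composition operators, {\it Integral Equations Operator Theory}
{\bf 15} (1992), 167--171.

\bibitem{CK} C. C. Cowen and T. L. Kriete, Subnormality and
composition operators on $H^2$, {\it J. Funct. Anal.} {\bf 81} (1988),
298--319.

\bibitem{CM} C. C. Cowen and B. D. MacCluer, {\it Composition
Operators on Spaces of Analytic Functions}, CRC Press, Boca Raton,
1995.

\bibitem{De} K. W. Dennis, Co-hyponormality of composition operators
on the Hardy space, {\it Acta Sci. Math. (Szeged)} {\bf 68} (2002).

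\bibitem{ESZ} M. Elin, D. Shoikhet and L. Zalcman, A flower structure
of backward flow invariant domains for semigroups, {\it Ann. Acad.
Sci. Fenn. Math.} {\bf 33} (2008), 3--34; arXiv:math/0511718.

\bibitem{KT} T. L. Kriete and D. Trutt, The Ces\`aro operator in
$\ell^2$ is subnormal, {\it Amer. J. Math.} {\bf 93} (1971), 215--225.

\bibitem{NRW} E. Nordgren, P. Rosenthal and F. S. Wintrobe, Invertible
composition operators on $H^p$, {\it J. Funct. Anal.} {\bf 73} (1987),
324--344.

\bibitem{R1} A. E. Richman, Subnormality and composition operators on
the Bergman space, {\it Integral Equations Operator Theory} {\bf 45}
(2003), 105--124.

\bibitem{R2} A. E. Richman, Composition operators with complex symbol
having subnormal adjoint, {\it Houston J. Math.} {\bf 29} (2003).

\end{thebibliography}

\end{document}
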